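\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\I}{\mathbb I}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\bU}{\mathbf U}
\newcommand{\bL}{\mathbf L}
\newcommand{\TT}{\mathbf T}
\newcommand{\bS}{\mathbf S}
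\newcommand{\br}{\mathbf r}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\Utor}{\ddot{\mathbf U}^\imath}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\ii}{\mathrm i}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\ver}{\operatorname{ver}}

\begin{document}

\title[Quasi-split toroidal $\imath$quantum groups]
{Braid group action and modular symmetry of quasi-split toroidal $\imath$quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Imposed on an affine Satake diagram, the Drinfeld type relations of quasi-split affine $\imath$quantum groups define a toroidal $\imath$quantum group. For every quasi-split affine diagram with at least four $\tau$-orbits, twisted diagrams included, we identify this algebra with the fiber of a universal local system on the complement of an elliptic root arrangement. This description treats the two loop directions alike. It yields an action of the double affine relative braid group, and an action of a central extension of a congruence subgroup of $SL_2(\Z)$. For untwisted diagrams whose involution fixes the affine node the whole modular group appears, and we obtain a Miki automorphism exchanging the horizontal and vertical affine subalgebras. Quantum toroidal algebras are included as the diagonal case.
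\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

An affine quantum group can be presented by Chevalley generators or by currents \cite{Dr88,Be94,Da15}. When the current relations are written for an affine Cartan matrix, they define a quantum toroidal algebra \cite{GKV95}. It has a \emph{horizontal} affine subalgebra, generated by the zero modes of all currents, and a \emph{vertical} one, generated by the currents of the finite subdiagram. Classically they correspond to two loop variables, which are mixed by $SL_2(\Z)$. The quantum relations do not display this symmetry. Miki \cite{Mi99} proved that in type A there is nevertheless an automorphism exchanging the two subalgebras. Laurie \cite{La24,La25} extended this to all untwisted types, obtained an action of the universal cover of $SL_2(\Z)$, and used it to construct tensor products of integrable modules. These results rest on the modular symmetry of double affine braid groups \cite{Ch95,IS20}.

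For the $\imath$quantum groups of quantum symmetric pairs \cite{Let99,Ko14}, current presentations were first obtained in split affine types \cite{LW21,Z22}, following the work \cite{BK20} on the $q$-Onsager algebra. Lu, Wang and Zhang \cite{LWZ23} treated the rank one algebra $\tUi(\widehat{\mathfrak{sl}}_3,\tau)$, and the higher rank quasi-split cases followed in \cite{LWZ24,LPWZ25}. The relations were then used to define $\imath$quantum loop algebras of Kac--Moody diagrams, by Lu and Ruan \cite{LR24} for star-shaped graphs and by Lu and Pan \cite{LP26} in general. Appel, Li, Prze\'zdziecki and Vlaar \cite{ALPV26} constructed large families of irreducible modules over them. For an affine diagram we call this algebra the \emph{toroidal $\imath$quantum group} and denote it by $\Utor$.

\subsection{Goal}

We give a description of $\Utor$ which depends only on its elliptic root system and the involution $\tau$, and not on the choice of a loop direction. From it we deduce the double affine braid group action, the modular symmetry and the Miki automorphism. To our knowledge, no automorphism exchanging the two loop directions was known for a toroidal $\imath$quantum group with connected diagram. In the diagonal case we get a new proof of the theorems of Miki and Laurie in rank at least three, together with a congruence subgroup action for twisted diagrams, for which we know no reference.

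We assume that the affine diagram has at least four $\tau$-orbits. The finitely many diagrams with fewer orbits are not covered. For the odd cycles $A_{2r}^{(1)}$ our relations carry a sign on one edge; see Remark~\ref{rem:signs}.

\subsection{Features of the toroidal setting}

The known proofs for quantum toroidal algebras define the Miki automorphism on generators and verify the relations on their images. For $\imath$quantum groups there are several obstacles to doing so. There are three kinds of affine rank one subalgebras. The Serre relations among currents have lower terms involving imaginary root vectors. When $c_{i,\tau i}=-1$, a single braid operator is given by a polynomial of degree five \cite{LWZ23}, and the affine node need not be conjugate to a finite node under the relative Weyl group.

We never use the explicit relations. We use only that each of them involves at most two $\tau$-orbits, together with the formal properties of the relative braid operators \cite{WZ23,Z23}.

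\subsection{An intrinsic description}

Let $R$ be the elliptic root system, with null roots $\delta$ and $\kappa$. Let $E$ be the complex affine space of $\tau$-invariant linear functions on the root lattice with $\delta\mapsto1$ and $\kappa\mapsto\ii=\sqrt{-1}$. The roots define a hyperplane arrangement in $E$, with complement $E^\circ$. The roots vanishing at a point $x\in E$ form a quasi-split root system of \emph{finite} type. Its $\imath$quantum group, with the relative braid group action, is a local system of algebras on $E^\circ$ near $x$. A \emph{marked local system} is a local system of algebras on $E^\circ$ which receives compatible morphisms from these local ones (Definition~\ref{def:marked}).

\begin{customthm}{A}[Theorem~\ref{thm:univ}]\label{thm:A}
There is an initial marked local system on $E$, and its fiber is the toroidal $\imath$quantum group $\Utor$.
\end{customthm}

The current presentation arises when $E$ is decomposed according to real parts. The modes of a current correspond to the parallel hyperplanes lying over one wall of an alcove.

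\subsection{Relative braid group symmetries}

By Theorem~\ref{thm:A}, the symmetries of the arrangement lift to $\Utor$. Reflections give the following result, in which $X_\lambda$ is the automorphism shifting the modes of the $i$th current by $-\lambda(\alpha_i)$.

\begin{customthm}{B}[Theorem~\ref{thm:braid}]\label{thm:B}
The relative braid operators $\TT_i$ of the affine subalgebras extend to automorphisms of $\Utor$. They satisfy the braid relations of the relative affine Weyl group, and the Bernstein relations with the $X_\lambda$.
\end{customthm}

\subsection{Modular symmetry}

For a subgroup $\Gamma\subset SL_2(\Z)$, let $\widetilde\Gamma$ be its preimage in the universal cover of $SL_2(\R)$.

\begin{customthm}{C}[Theorems~\ref{thm:modular} and \ref{thm:Miki}]\label{thm:C}
There is a congruence subgroup $\Gamma$, determined by the Satake diagram, such that $\widetilde\Gamma$ acts on $\Utor$ by automorphisms lifting the action of $\Gamma$ on the elements $\K_{m\delta+n\kappa}$.

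If the diagram is untwisted and $\tau$ fixes the affine node, or if it is the diagonal of an untwisted diagram, then $\Gamma=SL_2(\Z)$. In this case there is an automorphism $\bS$ of $\Utor$ which fixes the finite type subalgebra, satisfies
\[
\bS(\K_\delta)=\K_\kappa,\qquad \bS(\K_\kappa)=\K_\delta^{-1},
\]
and exchanges the horizontal and vertical subalgebras. It sends the horizontal root vector of degree $\alpha_i+k\delta$ to the current generator of degree $\alpha_i+k\kappa$.
\end{customthm}

Several ideas in the proof have earlier sources. Wall crossing groupoids are due to Deligne and Salvetti \cite{De72,Sal87}. Elliptic root systems are due to Saito \cite{Sai85}, and the topological description of double affine braid groups to van der Lek \cite{vdL83}. Systems of algebras indexed by subdiagrams appear in \cite{TL08}, and the reduction of toroidal braid operators to affine subalgebras in \cite{Mi99,La24}. The action of the universal cover of $SL_2(\R)$ on markings is modeled on its action on stability conditions \cite{Br07}.

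\subsection{The organization}

Section~\ref{sec:alg} states the known results that we use and defines $\Utor$. Section~\ref{sec:marked} introduces marked local systems and interprets the affine root vectors in these terms. Theorem~\ref{thm:A} is proved in Section~\ref{sec:univ}. Theorems~\ref{thm:B} and \ref{thm:C} are proved in Section~\ref{sec:sym}, which ends with an application to skein algebras.

\section{Affine and toroidal $\imath$quantum groups}\label{sec:alg}

\subsection{Elliptic roots}

Let $\I$ be a Dynkin diagram with Cartan matrix $(c_{ij})$ and an involution $\tau$, which may be trivial. We assume that $\I$ is either connected of affine type, twisted or untwisted, or a union of two copies of such a diagram exchanged by $\tau$. The latter is the \emph{diagonal case}. We assume throughout that
\begin{equation}\label{eq:four}
\I\text{ has at least four $\tau$-orbits.}
\end{equation}
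Thus every union of at most three orbits is of finite type. Two distinct orbits are \emph{adjacent} if an edge joins them, and \emph{distant} otherwise. A set of orbits is \emph{connected} if it is connected under adjacency.

Equip $\Z\I=\bigoplus_i\Z\alpha_i$ with its usual $\tau$-invariant symmetric form. Let $\delta$ be the null root and $R_\I$ the set of real roots. Put
\[
Q=\Z\I\oplus\Z\kappa,\qquad R=R_\I+\Z\kappa,
\]
where $\kappa$ lies in the radical and is fixed by $\tau$. In the diagonal case we do this for each component separately. There are then two vectors $\delta$ and two vectors $\kappa$, exchanged by $\tau$. We keep the same letters, and read all formulas componentwise.

\subsection{The $\imath$quantum groups and their braid operators}

Let $\F$ be an algebraic closure of $\Q(v)$. A finite $\tau$-stable set $\Pi\subset R$ is called a \emph{base} if its Cartan integers form a generalized Cartan matrix in which each $\tau$-orbit has finite type. We do not require linear independence.

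The universal quasi-split $\imath$quantum group of $(\Pi,\tau)$ is the subalgebra of the Drinfeld double generated by
\[
B_\beta=F_\beta+E_{\tau\beta}K'_\beta,\qquad
\K_\beta^{\pm1}=\big(-v^{(\beta,\beta+\tau\beta)/2}K_\beta K'_{\tau\beta}\big)^{\pm1}
\qquad(\beta\in\Pi).
\]
The scalar is the normalization by distinguished parameters of \cite{WZ23}. This algebra has an $\imath$Serre presentation \cite{CLW21,LW23}. We enlarge its Cartan part, and let $\bU(\Pi)$ be the $\F$-algebra generated by $B_\beta$ $(\beta\in\Pi)$ and $\K_\mu$ $(\mu\in Q)$, subject to the $\imath$Serre relations and
\begin{equation}\label{eq:K}
\K_0=1,\qquad \K_\mu\K_\nu=\K_{\mu+\nu},\qquad
\K_\mu B_\beta=v^{(\tau\mu-\mu,\beta)}B_\beta\K_\mu .
\end{equation}
Each $\imath$Serre relation involves at most two orbits and depends only on them. Between orthogonal orbits it says that the $B_\beta$ commute.

For $\beta\in\Pi$, let $\br_\beta$ be the longest element of the Weyl group of $\{\beta,\tau\beta\}$, acting on $Q$. These elements generate the relative Weyl group of $\Pi$.

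\begin{proposition}[\cite{WZ23,Z23}]\label{prop:T}
For $\beta\in\Pi$ there are automorphisms $\TT_\beta=\TT_{\tau\beta}$ of $\bU(\Pi)$ with the following properties.
\begin{enumerate}
\item $\TT_\beta(\K_\mu)=\K_{\br_\beta\mu}$. For $\gamma\in\Pi$, the element $\TT_\beta^{\pm1}(B_\gamma)$ is a polynomial in $B_\zeta$ and $\K_{\pm\zeta}$, for $\zeta$ in the orbits of $\beta$ and $\gamma$, which depends only on the form and the involution on these orbits. It equals $B_\gamma$ if the orbits are orthogonal, and $\K_{-\beta}B_\beta$ if $\gamma=\beta=\tau\beta$.
\item The $\TT_\beta$ satisfy the braid relations, so that $\TT_w$ is defined for $w$ in the relative Weyl group.
\item Let $\Pi'\subset\Pi$ be a union of two orbits which is of finite type. If $w$ is in the relative Weyl group of $\Pi'$ and $\gamma,w\gamma\in\Pi'$, then $\TT_w(B_\gamma)=B_{w\gamma}$.
\end{enumerate}
\end{proposition}

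These are the operators $\widetilde\TT''_{i,+1}$ of \cite[Theorems A, B, D]{Z23}, and (3) is proved in \cite[\S7]{WZ23}. They extend to the enlarged Cartan part because $\TT_\beta(B_\gamma)$ is homogeneous of degree $\br_\beta\gamma$, where $\deg\K_\mu=\mu+\tau\mu$.

An isometry $g$ of $Q$ which preserves $R$ and commutes with $\tau$ gives a \emph{relabeling} isomorphism
\[
g:\bU(\Pi)\longrightarrow\bU(g\Pi),\qquad B_\beta\mapsto B_{g\beta},\quad \K_\mu\mapsto\K_{g\mu}.
\]
By (1), it intertwines the braid operators.

\subsection{Root vectors and Drinfeld type presentations}

Let $J\subsetneq\I$ be a connected union of orbits. Let $\Pi_J$ consist of the $\alpha_j$ $(j\in J)$ and the roots $\kappa-\theta$, where $\theta$ runs over the highest roots of the one or two components of $J$. Then
\[
\bL_J=\bU(\Pi_J)
\]
is an untwisted quasi-split affine $\imath$quantum group with null root $\kappa$.

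For a $\tau$-invariant homomorphism $\lambda:\Z\I\to\Z$, define $t_\lambda\in\operatorname{Aut}(Q)$ by $t_\lambda(\alpha_j)=\alpha_j-\lambda(\alpha_j)\kappa$ and $t_\lambda(\kappa)=\kappa$. Let $\varpi_i$ take the value $1$ on $\alpha_i,\alpha_{\tau i}$ and $0$ on the other simple roots. For $i\in J$ write $t_{\varpi_i}=w\pi$, with $w$ in the relative Weyl group of $\Pi_J$ and $\pi\Pi_J=\Pi_J$, and put $\TT_{\varpi_i}=\TT_w\circ\pi$. We have the \emph{root vectors}
\begin{equation}\label{eq:root1}
B_{\alpha_i+k\kappa}=\TT_{\varpi_i}^{-k}(B_{\alpha_i})\in\bL_J\qquad(i\in J,\ k\in\Z).
\end{equation}
If $c_{i,\tau i}=-1$ there is a second family. In this case $J$ is of type $A_{2r}$. Number its orbits $1,\dots,r$ from the ends to the middle, and put
\begin{equation}\label{eq:root2}
B_{\alpha_i+\alpha_{\tau i}+(2k-1)\kappa}
=\TT_{\varpi_i}^{-k}\Big(\K_{\alpha_i+\alpha_{\tau i}-\kappa}\,
\TT_{r-1}^{-1}\cdots\TT_1^{-1}(B_{\kappa-\theta})\Big)\qquad(k\in\Z).
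\end{equation}
Let $\Lambda_i=\Lambda_{\tau i}\subset R$ be the set of subscripts on the left of \eqref{eq:root1}--\eqref{eq:root2} for the orbit of $i$. It does not depend on $J$.

\begin{proposition}[Drinfeld type presentations]\label{prop:Dr}
Let $J$ be a connected union of two or three orbits.
\begin{enumerate}
\item Each $B_\beta$ with $\beta\in\Pi_J$ is a polynomial in the root vectors and the $\K_\mu$ with $\mu\in\Z\Pi_J$.
\item The algebra $\bL_J$ is presented by the $\K_\mu$ and the root vectors, subject to \eqref{eq:K} and the following relations, for each two distinct orbits $\{i,\tau i\},\{j,\tau j\}\subset J$.
\begin{enumerate}
\item[(R1)] If the orbits are adjacent: all relations among the $\K_\mu$ and the $B_\beta$, $\beta\in\Lambda_i\cup\Lambda_j$, which hold in $\bL_{\{i,\tau i,j,\tau j\}}$.
\item[(R2)] If they are distant: $[B_\beta,B_\gamma]=0$ for $\beta\in\Lambda_i$ and $\gamma\in\Lambda_j$.
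\end{enumerate}
\end{enumerate}
\end{proposition}

This restates known theorems. They are proved in \cite{Be94,Da15} when $J$ has two components, and in \cite{LW21,Z22} when $\tau$ is trivial on $J$. The remaining cases are $A_3,A_5,D_4$, treated in \cite{LWZ24}, and $A_4,A_6$, treated in \cite{LPWZ25}. A uniform list of the simply laced relations is in \cite[\S2]{LWW26}.

The generators in these papers are $o(i)^kB_{\alpha_i+k\kappa}$, with signs $o(i)$ alternating along edges, and imaginary root vectors $H_{i,m}$. Each relation involves at most two orbits and depends only on them, and generators of distant orbits commute. The $H_{i,m}$ are polynomials in Cartan elements and the $B_\beta$ with $\beta\in\Lambda_i$, given by rank one formulas, so they can be eliminated. Up to Cartan factors, the family \eqref{eq:root2} consists of the translates of the affine generator of $\tUi(\widehat{\mathfrak{sl}}_3,\tau)$. It is expressed through the current generators in \cite[\S5]{LWZ23}.

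\subsection{The definition}

\begin{definition}\label{def:tor}
The toroidal $\imath$quantum group $\Utor$ is the $\F$-algebra generated by $\K_\mu$ $(\mu\in Q)$ and $B_\beta$ $(\beta\in\bigcup_{i\in\I}\Lambda_i)$, subject to \eqref{eq:K} and to {\rm(R1)--(R2)} for all pairs of distinct orbits of $\I$.
\end{definition}

\begin{remark}\label{rem:signs}
By the theorems just quoted, (R1) may be replaced by the explicit Drinfeld type relations for two orbits. Unless $\I$ contains an odd cycle, the signs $o(i)$ can be chosen on all of $\I$. For connected $\I$ the algebra $\Utor$ is then the $\imath$quantum loop algebra of \cite{LR24,LP26}. In the diagonal case it is the Drinfeld double form of the quantum toroidal algebra. On an odd cycle, the relations along one edge are twisted by a sign change of the spectral variable. This corresponds to the value $d=-1$ of the second parameter of quantum toroidal $\mathfrak{sl}_{2r+1}$.
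\end{remark}

\section{Marked local systems}\label{sec:marked}

\subsection{The elliptic arrangement}\label{subsec:arr}

Let $V$ be the real vector space of $\tau$-invariant homomorphisms $Q\to\R$ which vanish on $\delta$ and $\kappa$. A \emph{slice} is the set of all $\tau$-invariant homomorphisms $p:Q\to\CC$ taking given $\R$-linearly independent values on $\delta$ and $\kappa$. It is an affine space under $V\otimes\CC$, and we regard a root as the affine function $\beta(p)=p(\beta)$. Since $\beta+\tau\beta\ne0$, the zero set $H_\beta$ is a complex hyperplane or is empty. These hyperplanes form a locally finite family, because $R$ is finite modulo $\Z\delta+\Z\kappa$. For an open subset $O$ of a slice, let $O^\circ$ be their complement in $O$.

For a point $x$, the set $R_x=\{\beta\in R\mid\beta(x)=0\}$ is a finite $\tau$-stable root system. The points $y$ with $R_y=R_x$ form the \emph{stratum} of $x$, whose complex codimension is the \emph{rank} of $x$. The intersection of a stratum with a convex open set is connected. Let $H_\beta^\circ$ be the open stratum of $H_\beta$.

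In rank one, $R_x$ has type $A_1$, $A_1\times A_1$ or $A_2$. Call $\beta$ \emph{primitive} if $H_\beta\ne\emptyset$ and $\beta$ is not of the form $\gamma+\tau\gamma$ with $\gamma\in R$. The primitive roots of a rank one system are exactly the members of its two $\tau$-stable bases.

The standard slice $E$ is given by $p(\delta)=1$ and $p(\kappa)=\ii$. Let $A_0\subset E$ consist of the points which are real on $\Z\I$, so that $E=A_0+\ii V$. The roots in $R_\I$ cut $A_0$ into faces. The open faces are the \emph{alcoves}. They are simplices, permuted simply transitively by the relative Weyl group $W$ of $\I$. Let $a_0$ be the alcove where all $\alpha_i$ are positive.

The walls of an alcove, that is, its faces of codimension one, are indexed by the orbits of $\I$. So we may speak of adjacent and distant walls. A face of an alcove is \emph{connected} if it has codimension two or three and the walls through it form a connected set. For a face $F$, put
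\[
R_F=\{\alpha\in R_\I\mid\alpha|_F=0\},\qquad O_F=\operatorname{Star}(F)+\ii V,
\]
where $\operatorname{Star}(F)$ is the union of the faces whose closure contains $F$. The set $O_F$ is convex and open. It meets $H_\beta$ exactly when $\beta\in R_F+\Z\kappa$.

We use the following description of local systems on $E^\circ$. The \emph{tube} $a+\ii V$ over an alcove is a convex subset of $E^\circ$, and we write $\cA(a)$ for the sections of a local system $\cA$ over it. A \emph{crossing} of a wall $f$ is a path between the two neighboring tubes whose real part passes once through $f$. Up to homotopy it is determined by the component of $(f+\ii V)\cap E^\circ$ which it meets. A generic path is a sequence of crossings, and a generic homotopy lies over faces of codimension at most two. Hence a local system of algebras amounts to algebras $\cA(a)$ and homomorphisms attached to crossings, such that
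\begin{equation}\label{eq:vK}
\parbox{0.8\textwidth}{reverse crossings give inverse maps, and small loops around the locus lying over a face of codimension two act trivially.}
\end{equation}

\subsection{The local system of a real subsystem}

We shall use three kinds of subsystems $\Phi\subset R$. Each comes with an affine space $A$ under $V$, on which the roots of $\Phi$ are real, and with a convex open subset $O$ of the slice $A+\ii V$ which meets $H_\beta$ only for $\beta\in\Phi$.
\begin{enumerate}
\item[(a)] \emph{Local}: $\Phi=R_x$ and $A=x+V$. Here $O=x+N+\ii N$, for a small ball $N\subset V$ centered at $0$.
\item[(b)] \emph{Horizontal}: $\Phi=R_\I$ and $A=A_0$. Here $O$ is the strip $A_0+\ii N$.
\item[(c)] \emph{Vertical}: $\Phi=R_F+\Z\kappa$ for a connected face $F$, in the slice $-\ii E$, where $\kappa=1$. Here $A=-\ii y+V$ with $y\in F$, and $O=-\ii O_F$.
\end{enumerate}
In each case $\Phi$ cuts $A$ into chambers, permuted simply transitively by its relative Weyl group. A chamber $c$ has a base $\Pi(c)$, whose orbits correspond to the walls of $c$.

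Let $Z_\Phi$ be the complement in $A+\ii V$ of the $H_\beta$ with $\beta\in\Phi$. Local systems on $Z_\Phi$ are described as in \eqref{eq:vK}, with chambers in place of alcoves. For $\beta\in\Pi(c)$ there are two crossings from $\br_\beta c$ into $c$. We call the one with $\im\beta>0$ \emph{standard}. The other is the reverse of a standard crossing. The loop condition in \eqref{eq:vK} says that the two minimal galleries of standard crossings between opposite chambers at a face of codimension two give the same map \cite{De72,Sal87}.

Define a local system $\cM(\Phi)$ on $Z_\Phi$ by $\cM(\Phi)(c)=\bU(\Pi(c))$, letting the standard crossing act by
\[
\TT_\beta\circ\br_\beta^{-1}:\bU(\Pi(\br_\beta c))\longrightarrow\bU(\Pi(c)).
\]
The other crossing then acts by $\TT_\beta^{-1}\circ\br_\beta^{-1}$. A minimal gallery of standard crossings from $wc$ to $c$ acts by $\TT_w\circ w^{-1}$, so \eqref{eq:vK} holds by Proposition~\ref{prop:T}(2). All crossings fix every $\K_\mu$. The local system depends only on $\Phi$ and the slice.

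\subsection{Labels and markings}

Let $\cA$ be a local system on $O^\circ$, for any open subset $O$ of a slice. Let $\beta$ be primitive and $z\in\CC^\times$. Define a local system $\cA_{\beta,z}$ on $H_\beta^\circ\cap O$ whose stalk at $x$ consists of the sections of $\cA$ over the convex set
\[
\{p\text{ near }x\mid\beta(p)\in z\R_{>0}\}.
\]
A path from $z$ to $z'$ in $\CC^\times$ gives an isomorphism $\cA_{\beta,z}\cong\cA_{\beta,z'}$, which we call \emph{turning}.

A \emph{labeled local system} on $O$ is a local system $\cA$ of $\F$-algebras on $O^\circ$, with global sections $\K_\mu$ of $\cA$ for $\mu\in Q$, and global sections $B_\beta$ of $\cA_{\beta,1}$ for all primitive $\beta$. These sections are the \emph{labels}, and morphisms must preserve them. The same definition applies on $Z_\Phi$, with $\Phi$ in place of $R$.

\begin{lemma}\label{lem:label}
The local system $\cM(\Phi)$ has unique labels such that, for each chamber $c$ and $\beta\in\Pi(c)$, the label $B_\beta$ over the corresponding wall is the generator $B_\beta\in\bU(\Pi(c))$.
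\end{lemma}

\begin{proof}
The part of $H_\beta$ over a wall is convex, and the statement defines $B_\beta$ there. By general position in $H_\beta^\circ$, it suffices to compare two walls $f',f\subset H_\beta$ on opposite sides of a face of codimension two. There are two paths in $H_\beta^\circ$ to consider. Along each of them the imaginary part is constant, and it points in the direction of $f$ or of $f'$. Interchanging $f$ and $f'$ if necessary, we consider the path from $f'$ to $f$ whose imaginary part points toward $f$.

Let $c'=wc$ and $c$ be the chambers at $f'$ and $f$ on the side $\beta>0$. Push the path slightly in a real direction, so that $\beta>0$ on it. Its real part now follows the minimal gallery from $c'$ to $c$. A root separating these chambers and positive on $c$ is positive on $f$. Hence all crossings are standard, and $B_\beta$ is carried to $\TT_w(B_{w^{-1}\beta})$. This equals $B_\beta$ by Proposition~\ref{prop:T}(3).
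\end{proof}

\begin{definition}\label{def:marked}
A labeled local system $\cA$ on $O$ is marked if, for every $x\in O$ of rank at most two, there is a morphism $\cM(R_x)\to\cA$ on a neighborhood of $x$.
\end{definition}

Such a morphism is unique, since the fibers of $\cM(R_x)$ are generated by labels.

\begin{lemma}\label{lem:strata}
If $O$ is convex, it suffices to check Definition~\ref{def:marked} at one point of each stratum of rank at most two that meets $O$.
\end{lemma}

\begin{proof}
Let $O_x$ be a neighborhood of $x$ as in (a), and let $y\in O_x$ be in the same stratum. Then $\cM(R_y)=\cM(R_x)$. For a small neighborhood $O_y\subset O_x$, the inclusion $O_y^\circ\subset O_x^\circ$ is a homotopy equivalence. So a morphism on $O_y$ extends to $O_x$. The extension preserves labels because each $H_\beta^\circ\cap O_x$ is connected. The condition is therefore open and closed along the stratum.
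\end{proof}

\begin{proposition}\label{prop:model}
The local system $\cM(\Phi)$ is marked on $O$. In cases {\rm(b)} and {\rm(c)}, it is the initial marked local system on $O$.
\end{proposition}

\begin{proof}
Every stratum meeting $O$ contains a point $x\in A\cap O$. A chamber $c$ with $x\in\overline c$ determines a chamber of $R_x$, with base $\Pi(c)\cap R_x$. The maps $\bU(\Pi(c)\cap R_x)\to\bU(\Pi(c))$ commute with crossings by Proposition~\ref{prop:T}(1). So $\cM(\Phi)$ is marked by Lemma~\ref{lem:strata}.

Let $\cA$ be marked on $O$. A morphism $\cM(\Phi)\to\cA$ must send the generators of $\bU(\Pi(c))$ to the labels of the same name in $\cA(c)$. We have to check the relations, and the compatibility with each crossing on each generator. Every such identity involves at most two walls of $c$. In cases (b) and (c), the chamber is the product of a vector space and a simplex of dimension at least two. Thus these walls meet at a point $x\in A$ of rank two. The identity holds in $\cM(R_x)$, and hence in $\cA$.
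\end{proof}

\subsection{The action of $SL_2(\R)$}

Let $SL_2(\R)$ act on $\CC=\R^2$. An element $\tilde h$ of its universal cover is represented by a path $h_t$ from $1$ to $h\in SL_2(\R)$. The map $p\mapsto h\circ p$ takes slices homeomorphically to slices and preserves each $H_\beta$. It is not holomorphic in general.

For a labeled local system $\cA$ on $hO$, we have $(h^*\cA)_{\beta,1}=h^*(\cA_{\beta,h(1)})$. Let $\tilde h^*\cA$ be $h^*\cA$, labeled by the same $\K_\mu$ and by the $B_\beta$ turned along the path $h_t(1)$. Then $(\tilde h\tilde h')^*=\tilde h'^*\tilde h^*$, so each $\tilde h^*$ is an equivalence of categories.

\begin{proposition}\label{prop:rotate}
If $\cA$ is marked, then so is $\tilde h^*\cA$.
\end{proposition}

\begin{proof}
It suffices to find an isomorphism $\cM(R_x)\cong\tilde h^*\cM(R_{hx})$. We have $R_{hx}=R_x$. With $x$ and $hx$ as origins, both $\cM(R_x)$ and $\cM(R_{hx})$ become the same labeled local system $\cM$ on the complement of a central arrangement in $V\otimes\CC$, and the map becomes $1\otimes h$.

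Each $1\otimes h_t$ preserves every hyperplane of this arrangement. Transport along the paths $t\mapsto h_t\xi$ is therefore an isomorphism $\cM\to h^*\cM$, and it preserves the $\K_\mu$. Let $\xi$ be near $y\in H_\beta^\circ$, with $\beta(\xi)>0$. Its path runs beside the path $h_ty$ in $H_\beta^\circ$, while $\beta$ points in the direction $h_t(1)$. By Lemma~\ref{lem:label}, the label $B_\beta$ is a section over all of $H_\beta^\circ$. So it is carried to the turned label.
\end{proof}

\subsection{Root vectors as labels}

Let $\tilde\rho$ be the clockwise quarter turn $t\mapsto e^{-\pi\ii t/2}$. For a connected face $F$, put
\[
\cL_F=\tilde\rho^*\cM(R_F+\Z\kappa).
\]
This local system is defined on the complement in $E$ of the $H_\beta$ with $\beta\in R_F+\Z\kappa$, and it depends only on $R_F$. By Propositions~\ref{prop:model} and \ref{prop:rotate},
\begin{equation}\label{eq:Linit}
\cL_F\text{ is the initial marked local system on }O_F.
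\end{equation}

\begin{lemma}\label{lem:roots}
Let $F$ be the face of $a_0$ where the $\alpha_j$ with $j\in J$ vanish. There is an isomorphism $\cL_F(a_0)\cong\bL_J$ which preserves the $\K_\mu$ and takes the labels $B_\beta$, for $\beta\in\Lambda_i$ and $i\in J$, to the root vectors \eqref{eq:root1}--\eqref{eq:root2}.
\end{lemma}

\begin{proof}
Write $\Phi=R_F+\Z\kappa$ and $\cM=\cM(\Phi)$. Multiplication by $-\ii$ maps the tube over $a_0$ into the convex subset
\[
D=\{p\mid\im\alpha_j(p)<0\text{ for all }j\in J\}
\]
of $Z_\Phi$, so that $\cL_F(a_0)=\cM(D)$. The set $D$ meets the tube over each chamber in a nonempty convex set. We use the chamber $c_0$ with base $\Pi_J$ to identify $\cM(D)$ with $\bL_J$.

Let $\beta\in\Lambda_i$, and let $c$ be a chamber with $\beta\in\Pi(c)$. Choose a point of $H_\beta$ over the wall of $c$, with $\im\alpha_j<0$ for $j\in J\setminus\{i,\tau i\}$. Nearby points at which $\beta$ lies in the open fourth quadrant belong both to $D$ and to the tube over $c$. Hence the label $B_\beta$, turned from $1$ to $-\ii$, is the generator $B_\beta\in\bU(\Pi(c))$ transported to $c_0$ inside $D$.

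Choose $\xi\in V$ which agrees with $\varpi_i$ on the $\alpha_j$, $j\in J$. Translation by $\xi$, combined with relabeling by $t=t_{\varpi_i}$, is a symmetry of $\cM$ preserving $D$. It induces an automorphism $X$ of $\cM(D)$ which takes the turned label $B_\beta$ to the turned label $B_{t\beta}$. Explicitly, $X$ is relabeling by $t$ followed by transport from $tc_0=c_0+\xi$ to $c_0$ inside $D$.

A root positive on $c_0$ and negative on $c_0+\xi$ has the form $k\kappa-\alpha$, with $\alpha$ a positive root of $J$. Its imaginary part is positive on $D$. So all crossings along a minimal gallery are standard, and $X=\TT_w\circ w^{-1}t=\TT_{\varpi_i}$. This proves \eqref{eq:root1}, and reduces \eqref{eq:root2} to $k=0$.

For that case put $u=\br_{r-1}\cdots\br_1$. The root $\gamma=u(\kappa-\theta)=\kappa-\alpha_i-\alpha_{\tau i}$ belongs to $\Pi(uc_0)$. Going from $uc_0$ to $c_0$ we enter the positive side of positive roots of $J$, so inside $D$ no crossing is standard. Thus $B_\gamma$ is carried to $\TT_{r-1}^{-1}\cdots\TT_1^{-1}(B_{\kappa-\theta})$. Finally, either crossing into $uc_0$ through its wall in $H_\gamma$ takes $B_{-\gamma}$ to $\K_{-\gamma}B_\gamma$, by Proposition~\ref{prop:T}(1).
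\end{proof}

\section{The universal property}\label{sec:univ}

\subsection{The statement and the strategy of proof}

Let $a=wa_0$ be an alcove and $f$ its wall of type $i$. The set $w\Lambda_i$ consists of the primitive roots in $R_f+\Z\kappa$ whose real part is positive on $a$. For such a root $\beta$, the part of $H_\beta$ over $f$ is a convex subset of $H_\beta^\circ$. In any labeled local system, $B_\beta$ therefore defines an element of $\cA(a)$. We say that it \emph{lies over} $f$.

\begin{theorem}\label{thm:univ}
There is an initial marked local system $\cU$ on $E$. Sending generators to the labels of the same name defines an isomorphism $\Utor\cong\cU(a_0)$.
\end{theorem}

For $a=wa_0$, let $\bU(a)$ be a copy of $\Utor$ with the generators $\K_\mu,B_\beta$ renamed $\K_{w\mu},B_{w\beta}$. We shall attach homomorphisms to crossings, verify \eqref{eq:vK}, and show that the resulting local system is marked and initial.

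The constructions of Section~\ref{sec:marked} are $W$-equivariant. Let $F$ be a connected face of $a$. By Proposition~\ref{prop:Dr} and Lemma~\ref{lem:roots}, the algebra $\cL_F(a)$ is presented by the $\K_\mu$ and the labels over the walls through $F$, subject to the defining relations of $\bU(a)$ which concern these walls. So there is a homomorphism
\[
\eta_F:\cL_F(a)\longrightarrow\bU(a)
\]
taking labels to generators.

\subsection{Crossing a wall}

Let $f$ be a wall between alcoves $a$ and $a'$. The reflection in $f$ fixes the roots over any wall of $a$ distant from $f$. These roots therefore also lie over a wall of $a'$.

\begin{lemma}\label{lem:distant}
Let $f,f'$ be distant walls of $a$, meeting in a face $G$. In any labeled local system on $O_G$, each crossing of $f$ preserves the labels $B_\beta$ over $f'$.
\end{lemma}

\begin{proof}
We have $R_G=R_f\sqcup R_{f'}$. Fix $\alpha\in R_f$. Every hyperplane meeting $O_G$ is a level set of one of the independent functions $\alpha$ and $\beta$. A crossing of $f$ is determined by the value of $\im\alpha$ on the wall. So it can be represented by a path on which $\beta$ is a small positive constant. This path runs beside a path in $H_\beta^\circ$, along which $B_\beta$ is a section.
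\end{proof}

\begin{proposition}\label{prop:cross}
For each crossing $\gamma$ of $f$ from $a$ to $a'$, there is a unique homomorphism $\gamma_*:\bU(a)\to\bU(a')$ such that:
\begin{enumerate}
\item for every connected face $F$ of $f$, the maps $\eta_F$ intertwine $\gamma_*$ with transport along $\gamma$ in $\cL_F$;
\item $\gamma_*$ preserves the $\K_\mu$ and the generators over walls distant from $f$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first define $\gamma_*$ on generators. For those in (2) there is no choice. Let $B_\beta$ lie over a wall $f'$ equal or adjacent to $f$. Choose a connected face $F$ of both $f$ and $f'$, transport the label $B_\beta$ along $\gamma$ in $\cL_F$, and apply $\eta_F$.

The result is independent of $F$. Indeed, let $G$ be a connected face of codimension three in the closure of a connected face $F$ of codimension two. By \eqref{eq:Linit} there is a morphism $\cL_F\to\cL_G$ on $O_F$. Its composite with $\eta_G$ is $\eta_F$, since this holds on labels. So $F$ and $G$ give the same result. If $f'\ne f$, every choice is incident to the face where $f$ and $f'$ meet. If $f'=f$, every connected triple of walls containing $f$ contains a connected pair containing $f$, and the union of two distinct such pairs is a connected triple. Thus all choices agree. Together with Lemma~\ref{lem:distant}, this shows that (1) holds on all labels.

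It remains to check the relations. Each concerns the generators over two walls $f',f''$, which may coincide. There are three cases.

\emph{Case 1: $f,f',f''$ belong to a connected set of two or three walls.} Let $F$ be the corresponding face. The relation holds in $\cL_F(a)$. On the generators involved, $\gamma_*$ is given by the homomorphism $\cL_F(a)\to\cL_F(a')\to\bU(a')$. So the relation is preserved.

Outside Case 1, one of the two walls, say $f''$, is distant from $f$.

\emph{Case 2: $f'$ is also distant from $f$.} The generators involved are unchanged. They satisfy the same relations in $\bU(a')$, because $\cL_F(a)$ depends only on $R_F$ and on which of its roots are positive on $a$.

\emph{Case 3: $f'$ is equal or adjacent to $f$.} Choose a connected pair $P$ of walls containing $f$ and $f'$, with face $F$. As we are outside Case 1, the wall $f''$ is distant from both members of $P$. So the relation is (R2). By Propositions~\ref{prop:T}(1) and \ref{prop:Dr}(1), the image of a generator over $f'$ is a polynomial in the generators over the walls of $a'$ through $F$, and in the $\K_\mu$ with $\mu$ in the span of $R_F+\Z\kappa$. All of these commute with the generators over $f''$.
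\end{proof}

\subsection{Loops}

\begin{proposition}\label{prop:loop}
Let $G$ be a face of $a$ of codimension two. A closed sequence of crossings which starts at $a$, lies in $O_G^\circ$ and is null-homotopic there acts trivially on $\bU(a)$.
\end{proposition}

\begin{proof}
Let $f_1,f_2$ be the walls of $a$ through $G$, and consider a generator $B_\beta$ over a wall $f$.

Suppose that $f,f_1,f_2$ belong to a connected set of two or three walls, with face $F$. Then $O_G\subset O_F$, and the claim follows from Proposition~\ref{prop:cross}(1), because $\cL_F$ is a local system. If $f$ is distant from both $f_1$ and $f_2$, then each crossing in the sequence preserves $B_\beta$.

In the remaining case we may assume that $f$ is equal or adjacent to $f_1$. Choose a connected pair $P$ containing $f$ and $f_1$, with face $F$. Then $f_2$ is distant from both members of $P$. There are four alcoves around $G$, and their faces of type $P$ have the same root system $R_F$. So $\eta_F$ is defined at all four alcoves, on fibers of the single local system $\cL_F$.

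These maps intertwine crossings of type $f_1$, by Proposition~\ref{prop:cross}(1). They also intertwine crossings of type $f_2$. Indeed, such a crossing meets no real hyperplane of $R_F$, so it preserves the generating labels of $\cL_F$, and it preserves their images by Proposition~\ref{prop:cross}(2). The loop acts trivially on $\cL_F$, and hence on $B_\beta$.
\end{proof}

In particular, a crossing followed by its reverse acts trivially. So \eqref{eq:vK} holds, and we obtain a local system $\cU$ on $E^\circ$ with $\cU(a)=\bU(a)$. For each connected face $F$, the maps $\eta_F$ form a morphism of local systems $\cL_F\to\cU$ on $O_F^\circ$.

\subsection{Completing the proof of Theorem~\ref{thm:univ}}

\emph{Labels.} The $\K_\mu$ are global sections of $\cU$. The generators $B_\beta$ define the label on the part of $H_\beta^\circ$ lying over walls. It extends over a connected face $F$ of codimension two, as the image under $\eta_F$ of the label of $\cL_F$. It extends over the other faces of codimension two by Proposition~\ref{prop:cross}(2). A generic path in $H_\beta^\circ$ avoids the locus over faces of higher codimension. Hence $B_\beta$ is a global section.

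\emph{The system $\cU$ is marked.} By Lemma~\ref{lem:strata}, we may check this at a point $x$ whose real part is generic for its stratum. The real part then lies in a face whose codimension is the rank of $x$. If $x\in O_F$ for a connected face $F$, compose the morphism $\cM(R_x)\to\cL_F$ with $\eta_F$. This covers ranks zero and one, since every wall has an adjacent wall.

Otherwise $x$ lies over the intersection of two distant walls. Then $R_x$ is an orthogonal sum of two rank one systems, and its chambers are the four neighboring alcoves. The relations and crossing formulas within each summand hold by the rank one case. The remaining ones say that generators of different summands commute, and that crossings for one summand preserve the generators of the other. These are (R2) and Proposition~\ref{prop:cross}(2).

\emph{The system $\cU$ is initial.} Let $\cA$ be marked on $E$. A morphism must send the generators of $\bU(a)$ to the labels in $\cA(a)$, so there is at most one. By \eqref{eq:Linit} there is a morphism $\cL_F\to\cA$ on $O_F$ for every connected face $F$. Hence the labels satisfy \eqref{eq:K} and (R1). Let $B_\beta,B_{\beta'}$ lie over distant walls. Then $H_\beta\cap H_{\beta'}$ contains a point $x$ of rank two over their common face, and the morphism $\cM(R_x)\to\cA$ gives (R2).

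We thus have homomorphisms $\bU(a)\to\cA(a)$. They commute with a crossing of $f$ on generators over walls equal or adjacent to $f$, by Proposition~\ref{prop:cross}(1). They do so on the other generators by Lemma~\ref{lem:distant}. This proves the theorem.\qed

\section{Symmetries of the toroidal $\imath$quantum group}\label{sec:sym}

\subsection{Lifting symmetries of the root system}

Let $\mathsf G$ be the group of isometries $g$ of $Q$ which preserve $R$, commute with $\tau$, and have determinant $1$ on $\Z\delta\oplus\Z\kappa$. In the diagonal case we require that $g$ preserve each component. Identify $\R\delta\oplus\R\kappa$ with $\CC$ by $\delta\mapsto1$, $\kappa\mapsto\ii$, and let $\bar g\in SL_2(\Z)$ be the restriction of $g$. Then $\mathsf G$ acts on $E$ by
\[
g\cdot p=\bar g\circ p\circ g^{-1},\qquad\text{so that}\qquad (g\beta)(g\cdot p)=\bar g\big(\beta(p)\big).
\]
Let $\widetilde{\mathsf G}$ be the group of elements $g\in\mathsf G$ equipped with a lift of $\bar g$ to the universal cover of $SL_2(\R)$. We represent the lift by a path $\bar g_t$.

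\begin{proposition}\label{prop:lift}
The action of $\widetilde{\mathsf G}$ on $E^\circ$ lifts uniquely to an action $\phi$ on $\cU$ such that $\phi_{\tilde g}$ sends $\K_\mu$ to $\K_{g\mu}$, and sends $B_\beta$ to the label $B_{g\beta}$ turned along $\bar g_t(1)$.
\end{proposition}

\begin{proof}
The map $p\mapsto p\circ g^{-1}$ is a complex affine isomorphism of slices whose linear part preserves $V$. By relabeling, it identifies their marked local systems. So does $p\mapsto\bar g\circ p$, by Proposition~\ref{prop:rotate}. Hence the pullback of $\cU$ by $g$, with the labels in the statement, is marked. By Theorem~\ref{thm:univ} it receives a unique morphism $\phi_{\tilde g}$ from $\cU$. Uniqueness gives $\phi_1=1$ and $\phi_{\tilde g\tilde g'}=\phi_{\tilde g}\phi_{\tilde g'}$.
\end{proof}

\subsection{The relative braid group action}

Write $\br_i=\br_{\alpha_i}$, and put $\br_i\lambda=\lambda\circ\br_i$ for a $\tau$-invariant $\lambda:\Z\I\to\Z$.

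\begin{theorem}\label{thm:braid}
There are automorphisms $\TT_i$ $(i\in\I)$ and $X_\lambda$ of $\Utor$ with the following properties.
\begin{enumerate}
\item If $J\ni i$ is a connected union of two or three orbits, the map $\bL_J\to\Utor$ intertwines $\TT_{\alpha_i}$ with $\TT_i$. Moreover, $\TT_i$ fixes the $B_\beta$ with $\beta\in\Lambda_j$ when the orbits of $i$ and $j$ are distant.
\item $X_\lambda(B_\beta)=B_{t_\lambda\beta}$ and $X_\lambda(\K_\mu)=\K_{t_\lambda\mu}$.
\item The $\TT_i$ satisfy the braid relations of $W$, and
\begin{align*}
\TT_iX_\lambda&=X_\lambda\TT_i&&\text{if }\lambda(\alpha_i)=0,\\
\TT_i^{-1}X_\lambda\TT_i^{-1}&=X_{\br_i\lambda}&&\text{if }\lambda(\alpha_i)=1\text{ and }c_{i,\tau i}\ne-1.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
The group $W$ fixes $\delta$ and $\kappa$, so it embeds in $\widetilde{\mathsf G}$. Let $\gamma_y$ denote transport along the crossing from $\br_ia_0$ to $a_0$ on which $\im\alpha_i=y$. For small $\varepsilon>0$, set $\TT_i=\gamma_\varepsilon\phi_{\br_i}$. Since $\br_i$ changes the sign of the function $\alpha_i$, we have $\TT_i^{-1}=\gamma_{-\varepsilon}\phi_{\br_i}$. The crossings $\gamma_\varepsilon$ and their $W$-translates are the standard crossings in the horizontal strip. The homotopies between their minimal galleries give the braid relations.

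For (1), use the notation of the proof of Lemma~\ref{lem:roots}. After multiplication by $-\ii$, the crossing $\gamma_\varepsilon$ passes from $\br_iD$ to $D$, and it can be taken inside the tube over $c_0$. So $\TT_i$ acts on $\bL_J$ by relabeling by $\br_i$, followed by transport from $\br_ic_0$ to $c_0$ inside $\br_iD$. There $\im\alpha_i>0$, so this crossing is standard and the result is $\TT_{\alpha_i}$. The claim about distant orbits is Proposition~\ref{prop:cross}(2).

The map $\bar t_\lambda$ is a shear preserving real parts. Lift it by the straight path of shears. Then $t_\lambda$ preserves every tube, and the turning of labels stays in the right half plane. Hence $\phi_{t_\lambda}$ induces on $\cU(a_0)$ the automorphism $X_\lambda$ of (2). Over the wall $\alpha_i=0$, the map $t_\lambda$ adds $\lambda(\alpha_i)$ to $\im\alpha_i$. Since $t_\lambda\br_i=\br_it_{\br_i\lambda}$, we get
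\[
X_\lambda\gamma_y\phi_{\br_i}=\gamma_{y+\lambda(\alpha_i)}\phi_{\br_i}X_{\br_i\lambda}.
\]
Taking $y=\varepsilon$ gives the first relation. If $c_{i,\tau i}\ne-1$, the hyperplanes over this wall are at $\im\alpha_i\in\Z$, so that $\gamma_{1-\varepsilon}=\gamma_\varepsilon$. Taking $y=-\varepsilon$ gives the second relation.
\end{proof}

\subsection{The modular group action}

Fix a vertex $o$ of the alcove $a_0$. For $h\in SL_2(\Z)$, let $g_h$ be the automorphism of $Q\otimes\Q$ which acts as $h$ on $\Q\delta\oplus\Q\kappa$ and satisfies
\begin{equation}\label{eq:gh}
g_h(\alpha_i)=\alpha_i+\alpha_i(o)(h\delta-\delta)\qquad(i\in\I).
\end{equation}
Thus $g_h$ fixes the vectors $\alpha_i-\alpha_i(o)\delta$. Put $\Gamma=\{h\mid g_h\in\mathsf G\}$.

The set $R_\I$ is stable under translation by $6\delta$. By \eqref{eq:gh}, $\Gamma$ contains the principal congruence subgroup of level $m$ whenever all $m\alpha_i(o)$ lie in $6\Z$. So $\Gamma$ is a congruence subgroup.

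Call $(\I,\tau)$ \emph{standard} if $\I$ is untwisted and either $\tau0=0$ or we are in the diagonal case. Let $\I_0$ be the complement of the orbit of $0$, and take for $o$ the vertex with $\alpha_i(o)=0$ for $i\in\I_0$. Then $R$ is the sum of the finite root system and $\Z\delta+\Z\kappa$, and hence $\Gamma=SL_2(\Z)$. For a split or diagonal twisted diagram $X_N^{(r)}\ne A_{2n}^{(2)}$, the same choice of $o$ gives the stabilizer of $r\Z\delta+\Z\kappa$, which is conjugate to $\Gamma_0(r)$.

\begin{theorem}\label{thm:modular}
The group $\widetilde\Gamma$ acts on $\Utor$ by automorphisms $\Psi_{\tilde h}$ such that $\Psi_{\tilde h}(\K_\mu)=\K_{g_h\mu}$, and $\Psi_{\tilde h}(B_{\alpha_i})=B_{\alpha_i}$ whenever $\alpha_i(o)=0$.
\end{theorem}

\begin{proof}
We have $g_h\cdot(o+\zeta)=o+(1\otimes h)\zeta$ for $\zeta\in V\otimes\CC$. Choose $\xi\in V$ with $o+\xi\in a_0$. The points $o+z\xi$, for small $z\in\CC^\times$, form the germ of a punctured disc in $E^\circ$, on which $g_h$ acts by $z\mapsto h(z)$. The group $\widetilde\Gamma$ acts on the universal cover of this germ. By Proposition~\ref{prop:lift} it acts on the algebra of sections of $\cU$ over that cover, which is $\cU(a_0)=\Utor$. Explicitly, $\Psi_{\tilde h}$ is $\phi_{\tilde g_h}$ followed by transport along
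\begin{equation}\label{eq:path}
t\longmapsto o+\varepsilon h_{1-t}(1)\xi\qquad(0\le t\le1).
\end{equation}

The formula for $\K_\mu$ is clear. Suppose that $\alpha_i(o)=0$. We may move $o+\xi$ inside $a_0$ until it is close to the wall $\alpha_i=0$. The path \eqref{eq:path} then runs beside $H_{\alpha_i}^\circ$ and undoes the turning in Proposition~\ref{prop:lift}. Since $g_h\alpha_i=\alpha_i$, the label $B_{\alpha_i}$ is fixed.
\end{proof}

\subsection{The Miki automorphism}

Let $(\I,\tau)$ be standard, and let $\tUi$ be its affine $\imath$quantum group, with Cartan lattice $\Z\I$. Proposition~\ref{prop:model}, in case (b), gives the \emph{horizontal homomorphism}
\[
\hor:\tUi\longrightarrow\Utor,\qquad B_{\alpha_i}\mapsto B_{\alpha_i},\quad\K_\mu\mapsto\K_\mu .
\]
Let $B^{\mathrm{aff}}_{\alpha+k\delta}\in\tUi$ be the root vectors given by \eqref{eq:root1}--\eqref{eq:root2}, with $J=\I_0$ and $\delta$ in place of $\kappa$.

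Let $S\in SL_2(\Z)$ be multiplication by $\ii$, so that $S\delta=\kappa$ and $S\kappa=-\delta$. Lift it by the counterclockwise quarter turn, and put $\bS=\Psi_{\tilde S}$.

\begin{theorem}\label{thm:Miki}
The composite $\ver=\bS\circ\hor$ is the vertical homomorphism:
\[
\ver(B^{\mathrm{aff}}_{\alpha+k\delta})=B_{\alpha+k\kappa},\qquad
\ver(\K_{\alpha_i})=\K_{\alpha_i}\ \ (i\in\I_0),\qquad\ver(\K_\delta)=\K_\kappa .
\]
The automorphism $\bS$ exchanges the images of $\hor$ and $\ver$.
\end{theorem}

\begin{proof}
The formulas for the Cartan part follow from Theorem~\ref{thm:modular}. Let $D$ be the part of a thin horizontal strip where $\im\alpha_j<0$ for all $j\in\I_0$. The proof of Lemma~\ref{lem:roots} does not use the number of orbits, and it applies to $\cM(R_\I)$, where $\delta=1$. It shows that $\hor(B^{\mathrm{aff}}_\beta)$ is the label $B_\beta$ turned clockwise from $1$ to $-\ii$, viewed in $\cU(D)$. Here $\cU(D)$ is identified with $\cU(a_0)$ along the path $o+\varepsilon e^{-\pi\ii t/2}\xi$.

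The map $g_S$ is multiplication by $\ii$ about $o$. It sends $D$ into the tube over $a_0$, and it sends the path just mentioned to \eqref{eq:path}. Under the above identification, $\bS$ is therefore the map $\phi_{\tilde g_S}:\cU(D)\to\cU(a_0)$. It replaces $\beta=\alpha+k\delta$ by $\alpha+k\kappa$ and adds a counterclockwise quarter turn. The two turns cancel, which gives the formula for root vectors.

Finally, the image of $\hor$ is the fiber over $a_0$ of a local system of subalgebras of $\cU$ on the strip. This is the smallest one containing the labels $B_\beta$ with $\beta\in R_\I$ and the $\K_\mu$ with $\mu\in\Z\I$. The map $g_S^2$ preserves the strip, $R_\I$ and $\Z\I$, and the path \eqref{eq:path} lies in the strip. Hence $\bS^{\pm2}$ preserves the image of $\hor$. So $\bS$ maps the image of $\ver$ onto it.
\end{proof}

\begin{corollary}
Let $(\I,\tau)$ be standard and let $m,n$ be coprime integers. There is a homomorphism $\tUi\to\Utor$ which preserves the generators indexed by $\I_0$, sends $\K_\delta$ to $\K_{m\delta+n\kappa}$, and has the same kernel as $\hor$. Moreover, $\Utor$ has a presentation as in Definition~\ref{def:tor} whose currents run in the direction $m\delta+n\kappa$.
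\end{corollary}

\begin{proof}
For the first claim, compose $\hor$ with $\Psi_{\tilde h}$, where $h\delta=m\delta+n\kappa$. For the second, apply $\Psi_{\tilde h}$ with $h\kappa=m\delta+n\kappa$ to the generators of $\Utor$.
\end{proof}

\subsection{An application to skein algebras}

Theorem~\ref{thm:univ} reduces the construction of homomorphisms out of $\Utor$ to identities of finite type in rank two. We illustrate this with the Kauffman bracket skein algebra, with parameter $A=v^{1/2}$. The local identities below are those of \cite{BP00}.

\begin{proposition}
Let $\I$ be split of type $A_{N-1}^{(1)}$, with $N\ge4$ even. There is a homomorphism from $\Utor$ to the skein algebra of a closed surface of genus $N/2+1$ which sends each $\K_\mu$ to $1$, and each generator $B_\beta$ to $(A^{-1}-A^3)^{-1}$ times a simple closed curve.
\end{proposition}

\begin{proof}
Here $E=\{z\in\CC^N\mid\sum_jz_j=0\}$, and $E^\circ$ consists of the points whose coordinates are distinct on the torus $\CC/(\Z+\Z\ii)$. Let $\sigma$ be the Weierstrass function of this lattice. The equation $y^2=\prod_j\sigma(u-z_j)$, in the line bundle $\mathcal O(\frac N2\cdot0)$ on the torus, defines a family of branched double covers over $E^\circ$. They have genus $N/2+1$, and their skein algebras form a local system.

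Near $H_\beta^\circ$ exactly two branch points approach each other. The segment joining them lifts to a simple closed curve $\ell_\beta$. Take as labels $\K_\mu=1$ and $B_\beta=(A^{-1}-A^3)^{-1}\ell_\beta$.

Consider a point of rank two. Orthogonal simple roots give disjoint curves. Simple roots $\beta,\gamma$ of type $A_2$ give curves meeting once. A standard crossing of $H_\beta$ is a clockwise half twist of two branch points. It carries $\ell_{-\beta}$ to $\ell_\beta$, and $\ell_{\beta+\gamma}$ to the image $\ell'$ of $\ell_\gamma$ under a Dehn twist about $\ell_\beta$ of fixed handedness. For the appropriate orientation of the surfaces, the skein relation gives
\[
\ell_\gamma\ell_\beta-v\ell_\beta\ell_\gamma=(A^{-1}-A^3)\ell',\qquad
\ell_\beta\ell'-v\ell'\ell_\beta=(A^{-1}-A^3)\ell_\gamma .
\]
The first identity is the formula $\TT_\beta(B_\gamma)=B_\gamma B_\beta-vB_\beta B_\gamma$. Substituting it into the second gives the $\imath$Serre relation
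\[
B_\beta^2B_\gamma-(v+v^{-1})B_\beta B_\gamma B_\beta+B_\gamma B_\beta^2=-v^{-1}B_\gamma .
\]
So the local system is marked, and Theorem~\ref{thm:univ} applies.
\end{proof}

\end{document}
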